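\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\grho}{\mathfrak{g}_\rho}
\newcommand{\gtilde}{\widetilde{\mathfrak{g}}_\rho}
\newcommand{\trace}{{\rm Tr}\,}
\newcommand{\Tor}{{\rm Tor}}

\begin{document}

\title{A short proof of the derivative formula
for the non-acyclic Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a $\lambda$-regular $\SU(2)$ or $\SL(2,\C)$-representation,
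Y.~Yamaguchi showed that the non-acyclic Reidemeister torsion of a knot
exterior is minus the derivative at $t=1$ of the twisted Alexander invariant.
We derive this theorem, with its sign, directly from the definition of torsion.
The same four determinants compute both invariants,
and they also prove the acyclicity which the statement requires.
\end{abstract}

\maketitle

\section{Introduction.}

The adjoint action of a representation $\rho$ of a knot group
gives rise to two Reidemeister torsions.
The first is a number $\mathbb T^K_\lambda(\rho)$.
It comes from a non-acyclic chain complex, whose homology is based
by means of the longitude and the boundary torus \cite{Porti, Dubois}.
The second is a rational function of a variable $t$.
It comes from an acyclic complex and agrees with the twisted Alexander invariant,
so the Fox calculus computes it \cite{Kitano, KL}.
Yamaguchi \cite{Yamaguchi} proved that, for a $\lambda$-regular $\rho$,
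the second torsion has a simple zero at $t=1$
with derivative $-\mathbb T^K_\lambda(\rho)$.
This formula has become a standard way to compute the first torsion;
see for example \cite{GKY}.

The proof in \cite{Yamaguchi} has three stages.
Acyclicity over the field of rational functions is obtained first,
from a long exact homology sequence and a result of \cite{KL}.
Next a subcomplex carried by the boundary is divided out,
the sign-refined multiplicativity theorem for torsion is applied,
and a limit is taken in the quotient complex.
Finally the resulting signs are evaluated on a $2$-complex with one vertex,
simple homotopy equivalent to the knot exterior.
The extensions to several cusps \cite{DY} and to symmetric powers \cite{Goda}
also rely on multiplicativity, as does the related divisibility statement
in \cite{BDHP}.
For general deformations of a complex, the leading term of the torsion
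has been studied through a spectral sequence;
see \cite{Farber} for the analytic setting.

Our purpose is to replace these three stages by one computation.
The definition of torsion uses a basis of each chain group made of
boundaries, homology generators and lifts of boundaries, in this order.
The boundary torus gives a $2$-chain $S$ and the longitude gives
a $1$-chain $L$, with
\[
\partial S=(t-1)L .
\]
At $t=1$ both chains are homology generators.
For generic $t$ we read the same bases in another way:
$S$ is a lift and $(t-1)L$ is its boundary.
Only one determinant changes, by the factor $\pm(t-1)$, and the theorem follows.
No exact sequence, quotient complex, multiplicativity theorem
or simple homotopy invariance is needed.

Two of the ingredients are not new.
The identity $\partial S=(t-1)L$ is Yamaguchi's \cite[Section 3.2]{Yamaguchi}.
The idea of keeping the lifts chosen at $t=1$ for generic $t$
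is applied to the quotient complex in \cite[Claim 3.3.2]{Yamaguchi},
and it is close to Turaev's computation of torsion by minors
\cite[Section 2]{Turaev}.
The simplification here comes from counting $S$ itself among the lifts
in the whole complex.

\medskip

Section \ref{sec:review} recalls the two torsions.
To keep the paper self-contained, it also proves the known fact that
$L$ and $S$ give bases in homology.
Section \ref{sec:main} states and proves the main theorem.
Section \ref{sec:application} applies the same computation to manifolds
with several boundary tori.

\section{Review on the twisted Reidemeister torsion}
\label{sec:review}

\subsection{Notation}
The following conventions hold throughout.
\begin{itemize}
\item
The pair $(G,\F)$ is $(\SU(2),\R)$ or $(\SL(2,\C),\C)$,
and $\g$ is the Lie algebra of $G$.
\item
Families of vectors are ordered.
Juxtaposition means concatenation, and $\#a$ is the length of a family $a$.
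\item
If $c$ is a basis and $\#a=\#c$, then $[a/c]$ is the determinant of
the matrix whose columns are the coordinates of $a$ with respect to $c$.
\end{itemize}

\subsection{Torsion of a chain complex}
Let $E_*=(0\to E_3\to E_2\to E_1\to E_0\to 0)$ be a complex of
finite-dimensional vector spaces with bases $c^i$.
Let $h^i$ be a family of cycles representing a basis of $H_i(E_*)$.
Choose families $b^i$ in $E_i$ such that $\partial b^i$ is a basis of
$\partial E_i$, with $b^0=b^4=\emptyset$. We call them \emph{lifts}.
Then $\partial b^{i+1}\,h^i\,b^i$ is a basis of $E_i$,
and the sign-refined torsion is
\begin{equation}\label{eqn:def}
\Tor(E_*,c,h)
=(-1)^{|E_*|}\prod_{i=0}^{3}
\bigl[\partial b^{i+1}\,h^i\,b^i/c^i\bigr]^{(-1)^{i+1}},
\end{equation}
where
\[
|E_*|=\sum_{i=0}^{3}
\Bigl(\sum_{j\le i}\dim E_j\Bigr)\Bigl(\sum_{j\le i}\dim H_j(E_*)\Bigr).
\]
The value of (\ref{eqn:def}) depends neither on the lifts
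nor on the cycles representing the given homology classes
\cite{Milnor, Turaev}.
These are the conventions of \cite{Yamaguchi}.

\subsection{Twisted chain complexes of a knot exterior}
\label{subsec:complexes}
Let $K$ be a knot in a homology $3$-sphere.
We write $M_K$ for its exterior, $\pi$ for $\pi_1(M_K)$,
and $\mu,\lambda$ for a meridian and a preferred longitude.
The abelianization $\alpha:\pi\to\langle t\rangle$ satisfies
$\alpha(\mu)=t$ and $\alpha(\lambda)=1$.
Put $\Lambda=\F[t,t^{-1}]$.
A representation $\rho:\pi\to G$ makes $\Lambda\otimes\g$ a right $\Z[\pi]$-module by
$v\cdot\gamma=\alpha(\gamma)\,Ad_{\rho(\gamma)^{-1}}(v)$.

Fix a finite cell decomposition of $M_K$, lift it to the universal cover
$\widetilde M_K$, and set
\[
C_*=(\Lambda\otimes\g)\otimes_{\Z[\pi]}C_*(\widetilde M_K;\Z).
\]
Each $C_i$ is a free $\Lambda$-module.
It has a basis $c^i$ given by a basis of $\g$ and one oriented cell of
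$\widetilde M_K$ over each $i$-cell.
The two based complexes to be compared are
\[
C_*(M_K;\grho)=\bar C_*=C_*/(t-1)C_*,
\qquad
C_*(M_K;\gtilde)=\F(t)\otimes_\Lambda C_* .
\]
A bar always denotes reduction at $t=1$.
For a family $a$ in $C_i$ with $\#a=\#c^i$, the determinant $[a/c^i]$ is
a Laurent polynomial whose value at $t=1$ is $[\bar a/\bar c^i]$.

Let $\mathfrak o$ be the orientation of $H_*(M_K;\R)$ given by $[pt],[\mu]$,
and let $\tau_0=\pm1$ be the sign of the torsion of $C_*(M_K;\R)$
for this homology basis and the same ordered oriented cells.
When $C_*(M_K;\gtilde)$ is acyclic, the \emph{acyclic Reidemeister torsion} is
\[
\T(M_K,\gtilde,\mathfrak o)=\tau_0\,\Tor(C_*(M_K;\gtilde),c,\emptyset)\in\F(t)^*.
\]
It is defined up to a power of $t$.

The torus $\partial M_K$ is the union of a vertex, the edges $\mu$ and $\lambda$,
and a face $\sigma$ attached along $\mu\lambda\mu^{-1}\lambda^{-1}$.
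We orient it by this face, in agreement with \cite[Section 3.2]{Yamaguchi}.
Deform its inclusion into $M_K$ to a cellular map and lift that map
to the universal covers.
The cells of the torus then give chains
$\tilde\mu,\tilde\lambda,\tilde\sigma$ in $\widetilde M_K$.
Going around the square we find
$\partial\tilde\sigma=\tilde\mu+\mu\tilde\lambda-\lambda\tilde\mu-\tilde\lambda$,
so in $C_*$ we have
\begin{equation}\label{eqn:square}
\partial(v\otimes\tilde\sigma)
=(v\cdot\mu-v)\otimes\tilde\lambda-(v\cdot\lambda-v)\otimes\tilde\mu .
\end{equation}

\subsection{The Reidemeister torsion for $\lambda$-regular representations}

\begin{definition}[\cite{Porti, Yamaguchi}]\label{def:regular}
A representation $\rho:\pi\to G$ is \emph{$\lambda$-regular} when
\begin{enumerate}
\item it is irreducible and $\dim_\F H_1(M_K;\grho)=1$;
\item the map $H_1(\lambda;\grho)\to H_1(M_K;\grho)$ is onto;
\item $\rho(\lambda)\ne\pm\mathbf 1$ in the case where every element of
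$\rho(\pi_1(\partial M_K))$ has trace $\pm2$.
\end{enumerate}
\end{definition}

Let $\rho$ be $\lambda$-regular.
For a non-central $A\in G$, the fixed space of $Ad_A$ in $\g$ is
the line spanned by $A-A^{-1}$.
By (3), the abelian group $\rho(\pi_1(\partial M_K))$ contains such an $A$.
It therefore fixes a non-zero vector $P\in\g$, unique up to a scalar.
Define
\[
L=P\otimes\tilde\lambda\in C_1,\qquad S=P\otimes\tilde\sigma\in C_2 .
\]
Since $P\cdot\mu=tP$ and $P\cdot\lambda=P$, equation (\ref{eqn:square}) gives
\begin{equation}\label{eqn:key}
\partial S=(t-1)L .
\end{equation}
In particular $\partial L=0$, and $\bar L$ and $\bar S$ are cycles.
The next lemma, which goes back to Porti \cite{Porti},
is what allows the non-acyclic torsion to be defined.

\begin{lemma}\label{lem:bases}
If $\rho$ is $\lambda$-regular, then $H_0(\bar C_*)=H_3(\bar C_*)=0$,
and the classes $[\bar L]$ and $[\bar S]$ are bases of
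$H_1(\bar C_*)$ and $H_2(\bar C_*)$.
\end{lemma}

\begin{proof}
The form $\trace(XY)$ identifies the dual of $H_0$ with the space of
vectors in $\g$ commuting with $\rho(\pi)$, which is zero by Schur's lemma.
We have $H_3=0$ because $M_K$ is connected with non-empty boundary.
Since $\chi(M_K)=0$, it follows that $\dim H_2=\dim H_1=1$.
It remains to show that neither $\bar L$ nor $\bar S$ is a boundary.

By (2), $H_1$ consists of the classes $[v\otimes\tilde\lambda]$
with $v\in\g$ fixed by $Ad_{\rho(\lambda)}$.
If $\rho(\lambda)\ne\pm\mathbf 1$, every such $v$ is a multiple of $P$.
If $\rho(\lambda)=\pm\mathbf 1$, then $\trace\rho(\mu)\ne\pm2$ by (3),
so $1$ is a simple eigenvalue of $Ad_{\rho(\mu)}$.
Thus, at $t=1$, every $v$ is a multiple of $P$ plus a vector $w\cdot\mu-w$,
and $(w\cdot\mu-w)\otimes\tilde\lambda$ is a boundary by (\ref{eqn:square}).
In both cases $[\bar L]$ spans $H_1$, so it is non-zero.

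If $\bar S$ were a boundary, we could write $S=\partial X+(t-1)Y$
with $X\in C_3$ and $Y\in C_2$.
Then (\ref{eqn:key}) would give $L=\partial Y$, contrary to $[\bar L]\ne0$.
\end{proof}

The \emph{non-acyclic Reidemeister torsion} is
\[
\mathbb T^K_\lambda(\rho)
=\tau_0\,\Tor(C_*(M_K;\grho),\bar c,\{\bar L,\bar S\})\in\F^*.
\]
Rescaling $P$ does not change it, since $\bar L$ and $\bar S$ enter
(\ref{eqn:def}) with opposite exponents.

\section{The derivative formula}
\label{sec:main}

\subsection{The statement of the main theorem}
The statement below combines Proposition 3.1.1 and Theorem 3.1.2 of
\cite{Yamaguchi}.

\begin{theorem}[Yamaguchi]\label{thm:main}
Let $K$ be a knot in a homology $3$-sphere and let $\rho$ be
a $\lambda$-regular representation of $\pi_1(M_K)$ in $\SU(2)$ or $\SL(2,\C)$.
Then $C_*(M_K;\gtilde)$ is acyclic,
its torsion has a simple zero at $t=1$, and
\[
\mathbb T^K_\lambda(\rho)
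=-\lim_{t\to1}\frac{\T(M_K,\gtilde,\mathfrak o)}{t-1}
=-\left.\frac{d}{dt}\T(M_K,\gtilde,\mathfrak o)\right|_{t=1}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Choose families $b^i$ in $C_i$ whose reductions are lifts for $\bar C_*$,
and put $m=\#b^2$.
By Lemma \ref{lem:bases}, the Laurent polynomials
\[
D_0=[\partial b^1/c^0],\quad
D_1=[\partial b^2\,L\,b^1/c^1],\quad
D_2=[\partial b^3\,S\,b^2/c^2],\quad
D_3=[b^3/c^3]
\]
take at $t=1$ the non-zero values which occur in (\ref{eqn:def}) for $\bar C_*$.
The partial sums of the Betti numbers of $\bar C_*$ are $0,1,2,2$, so modulo $2$
\[
|\bar C_*|\equiv\dim\bar C_0+\dim\bar C_1=\#b^1+(m+1+\#b^1)\equiv m+1 .
\]
Therefore
\begin{equation}\label{eqn:nonacyclic}
\mathbb T^K_\lambda(\rho)
=(-1)^{m+1}\,\tau_0\left.\frac{D_1D_3}{D_0D_2}\right|_{t=1}.
\end{equation}

Now work over $\F(t)$ and put $S$ in front of $b^2$.
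That is, set $a^2=S\,b^2$ and $a^i=b^i$ for $i\ne2$.
Then $[\partial a^{i+1}\,a^i/c^i]=D_i$ for $i\ne1$, while (\ref{eqn:key}) gives
\[
[\partial a^2\,a^1/c^1]=(t-1)\,[L\,\partial b^2\,b^1/c^1]=(-1)^m(t-1)D_1 .
\]
None of these determinants is zero, so $\partial a^{i+1}\,a^i$ is a basis
in each degree $i$.
The map $\partial$ kills $\partial a^{i+1}$ and sends $a^i$ to part of the basis
in degree $i-1$.
Hence the cycles of degree $i$ are spanned by the boundaries $\partial a^{i+1}$.
This shows that $C_*(M_K;\gtilde)$ is acyclic and that the $a^i$ are lifts for it.
By (\ref{eqn:def}),
\begin{equation}\label{eqn:acyclic}
\T(M_K,\gtilde,\mathfrak o)=(-1)^m\,\tau_0\,(t-1)\,\frac{D_1D_3}{D_0D_2}.
\end{equation}
The last fraction is regular and non-zero at $t=1$,
so comparing (\ref{eqn:acyclic}) with (\ref{eqn:nonacyclic}) proves the theorem.
\end{proof}

\begin{remark}
A power of $t$ changes neither the order of the zero at $t=1$ nor the derivative there.
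The proof works for each cell decomposition separately,
so it does not use the topological invariance of either torsion.
\end{remark}

\section{Application.}
\label{sec:application}

\subsection{Manifolds with several boundary tori}
Let $N$ be a compact connected $3$-manifold bounded by $k\ge1$ tori.
Let $\rho:\pi_1(N)\to\SL(V)$ be a finite-dimensional representation over $\F$,
and let $\alpha$ be a homomorphism from $\pi_1(N)$ to the free abelian group
on $t_1,\dots,t_r$.
Define $C_*$ as in Subsection \ref{subsec:complexes}, with $V$ in place of $\g$
and with $\Lambda=\F[t_1^{\pm1},\dots,t_r^{\pm1}]$.
A bar now means that every variable is set equal to $1$.

Suppose that the $j$-th torus has generators $\mu_j,\lambda_j$ with
$\alpha(\mu_j)\ne1$ and $\alpha(\lambda_j)=1$,
and that $P_j\in V$ is fixed by $\rho(\mu_j)$ and $\rho(\lambda_j)$.
As before, these data give chains $L_j$ and $S_j$ with
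$\partial S_j=(\alpha(\mu_j)-1)L_j$.
Write $L=L_1\cdots L_k$ and $S=S_1\cdots S_k$ for the two families.

\begin{proposition}\label{prop:tori}
Assume that $H_0(\bar C_*)=0$ and that $\bar L$ and $\bar S$ represent bases of
$H_1(\bar C_*)$ and $H_2(\bar C_*)$.
Then $\F(t_1,\dots,t_r)\otimes_\Lambda C_*$ is acyclic, and its torsion equals
\[
\Theta\cdot\prod_{j=1}^k\bigl(1-\alpha(\mu_j)\bigr),
\]
where the rational function $\Theta$ is regular at $(1,\dots,1)$
and takes the value $\Tor(\bar C_*,\bar c,\{\bar L,\bar S\})$ there.
\end{proposition}

\begin{proof}
Define $m$, $D_i$ and $a^i$ as in the proof of Theorem \ref{thm:main}.
Now $|\bar C_*|\equiv k(m+k)\equiv km+k$ modulo $2$, so
$\Theta=(-1)^{km+k}D_1D_3/(D_0D_2)$ has the stated value at $(1,\dots,1)$.
The only determinant which changes on passing to the $a^i$ is
\[
[\partial a^2\,a^1/c^1]=(-1)^{km}D_1\prod_{j=1}^k\bigl(\alpha(\mu_j)-1\bigr)\ne0 .
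\]
Acyclicity follows as before, and (\ref{eqn:def}) gives the formula.
\end{proof}

For the adjoint representation, Proposition \ref{prop:tori} recovers
the derivative formula of Dubois and Yamaguchi \cite{DY},
including its sign $(-1)^k$.

\end{document}
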